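# Equilibrium on arbitrary condensers: charge escapes through one plate or through two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the minimum energy problem is solvable on a condenser with countably many plates. The plates may be unbounded, may touch and may accumulate. For Riesz kernels of order $\alpha<3$ and for all transient regular Dirichlet spaces, the only obstructions are a plate of infinite capacity and an oppositely signed pair of infinite mutual capacity. The threshold $\alpha=3$ is sharp. For finitely many plates we also give a criterion valid for every order. Finally, we answer Zorii's completeness question in the negative and characterize when completeness holds for $\alpha\le2$.

## 1. The problem and the results

### 1.1. Setting

We work in either of two settings.

- **(R)** $X=\mathbb R^n$, $0<\alpha<n$, $s=\alpha/2$, and $\kappa(x)=c_{n,\alpha}|x|^{\alpha-n}$ has Fourier transform $|\xi|^{-\alpha}$. The space $H=\dot H^s$ consists of the functions $u=I_sh=(-\Delta)^{-s/2}h$, $h\in L^2$, with $\|u\|=\|h\|_2$.
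- **(D)** $X$ is a locally compact separable metric space, and $H$ is the extended space of a transient regular Dirichlet form, with its energy norm. This includes Green kernels, and (R) for $\alpha\le2$.

Functions in $H$ are real and are taken Borel and quasi-continuous. We have
$$\operatorname{cap}A=\inf\{\|u\|^2:u\ge1\text{ q.e. on }A\},\qquad\inf\varnothing=\infty .$$
Sets of capacity zero are *polar*. A set $A$ is *quasi-closed* if $A\setminus G$ is closed for suitable open sets $G$ of arbitrarily small capacity.

Put $\mathcal C=H\cap C_c(X)$. The energy of a finite signed measure $\lambda$ is $\|\lambda\|^2$, where
$$\|\lambda\|=\sup\Big\{\int\varphi\,d\lambda:\varphi\in\mathcal C,\ \|\varphi\|\le1\Big\}.$$
If this is finite, $\lambda$ defines a functional $\langle\lambda,\cdot\rangle\in H^*$. Its representing element in $H$ is the *potential* of $\lambda$.

A **condenser** is a countable family $(A_i)_{i\in I}$ of nonpolar quasi-closed Borel sets with signs $\varepsilon_i=\pm1$, such that $A_i\cap A_j$ is polar when $\varepsilon_i\ne\varepsilon_j$.

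Let $\mathcal M$ consist of the families $\mu=(\mu^i)$ of positive measures such that $\mu^i$ is carried by $A_i$, vanishes on polar sets, and $q(\mu):=(\mu^i(X))_i\in\ell^1_+(I)$. Put
$$R\mu=\sum_i\varepsilon_i\mu^i,\qquad\|\mu\|=\|R\mu\|,\qquad w(a)=\inf\{\|\mu\|:\mu\in\mathcal M,\ q(\mu)=a\}.$$
A charge $a\in\ell^1_+$ is **admissible** if $w(a)<\infty$. It is **solvable** if, in addition, the infimum is attained. We write $|a|=\sum a_i$, so that $|R\mu|(X)=|q(\mu)|$.

In (R), our energy is Deny's energy $(2\pi)^{-n}\int|\hat\lambda|^2|\xi|^{-\alpha}d\xi$, and
$$\kappa(\lambda^+,\lambda^+)+\kappa(\lambda^-,\lambda^-)=\|\lambda\|^2+2\kappa(\lambda^+,\lambda^-).\tag{1}$$
To see (1), apply Plancherel to the kernel $\Gamma(s)^{-1}\int_{1/r}^rt^{s-1}p_t\,dt$, where $p_t$ is the heat kernel, and let $r\uparrow\infty$ by monotone convergence.

Thus, if the positive and negative plates are a positive distance apart, our problem is exactly that of the source paper [Z1] with $g_i\equiv1$. For any finite condenser, Proposition 5 shows that the classical infimum is also $w(a)^2$. The classical problem is then solvable exactly when ours has a solution $\lambda=R\mu$ with $\kappa(\lambda^+,\lambda^-)<\infty$.

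### 1.2. Previous results

These are the best results I know. The literature is cited from memory.

- Ohtsuka [O] proved existence for finitely many compact separated plates.
- Zorii [Z1] proved existence for consistent kernels and locally finite families of closed plates of finite capacity. When both signs occur, she assumes summable charges and *separation*: the kernel is bounded between the positive and negative plates.
- Still under separation, Zorii treated plates of infinite capacity. She used thinness at infinity for two-plate Riesz condensers with $\alpha\le2$ [Z2], and an auxiliary projection problem for perfect kernels [Z3].
- For touching plates, Dragnev, Fuglede, Hardin, Saff and Zorii [DFHSZ] obtained existence under upper constraints on the measures.
- Without constraints, Fuglede and Zorii [FZ] passed to weak or Deny energy. They treated $\alpha\le2$ and two plates with unit charges, one plate being the complement of a domain and not thin at infinity. Solvability is then equivalent to finiteness of the Green capacity of the other plate.

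I know of no solvability criterion for the unconstrained problem with touching plates when there are three or more plates, or when $\alpha>2$.

### 1.3. New results

Define the *mutual capacity*
$$\operatorname{cap}(A,B)=\inf\{\|u\|^2:\ u\ge r+1\text{ q.e. on }A,\ u\le r\text{ q.e. on }B,\text{ for some }r\in\mathbb R\}.$$
It is symmetric in $A$ and $B$. Let $e_i$ be the unit vectors of $\ell^1(I)$. A **leak** is a vector of one of two forms:

- $e_i$, where $\operatorname{cap}A_i=\infty$;
- $e_i+e_j$, where $\varepsilon_i\ne\varepsilon_j$ and $\operatorname{cap}(A_i,A_j)=\infty$.

In (R), a set $A$ is *thin at infinity* if
$$\sum_{k\ge1}2^{-k(n-\alpha)}\operatorname{cap}\big(A\cap\{2^k\le|x|<2^{k+1}\}\big)<\infty .$$

**Theorem A.** *Assume (D), or (R) with $\alpha<3$, or (R) with any $\alpha$ and at most two plates.*

1. *Every admissible charge is solvable if and only if there are no leaks.*
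2. *Every admissible $a$ has a decomposition*
$$a=b+\sum_{e\text{ a leak}}t_e\,e,\qquad t_e\ge0,$$
*with $b$ solvable and $w(b)=w(a)$. Every minimizing sequence for $a$ converges in energy to a minimizer for $b$.*
3. *An admissible $a$ is unsolvable if and only if $w(a-te)=w(a)$ for some leak $e$ and some $t>0$ with $te\le a$.*
4. *In (D), if $a$ is admissible, $e$ is a leak and $t>|a|$, then $a+te$ is admissible and unsolvable. Hence in (D) part 1 also holds when only strictly positive charges are allowed.*
5. *In (R), suppose every leak is a single negative plate that is not thin at infinity. Then every admissible $a$ with $\sum\varepsilon_ia_i\ge0$ is solvable.*

Neither separation nor local finiteness is assumed. The theorem covers the Newtonian kernel in all dimensions $n\ge3$, and every Riesz kernel in $\mathbb R^3$.

**Theorem B (sharpness).** *For every $3\le\alpha<n$ there is a condenser with three disjoint closed plates and no leaks for which the charge $(1,2,1)$ is admissible and unsolvable.*

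For these orders, leaks must be replaced by a collective obstruction. A **barrier** is a pair $(c,u)\in\ell^\infty(I)\times H$ with $\varepsilon_iu\ge c_i$ q.e. on $A_i$ for all $i$. Put
$$Z=\{z\in\ell^1_+:\ c\cdot z\le0\text{ for every barrier }(c,u)\}.$$

**Theorem C (all orders).** *Assume (R) or (D). Let $I$ be finite and all $a_i>0$. Then $a$ is unsolvable if and only if $w(a-z)=w(a)$ for some $z\in Z\setminus\{0\}$ with $z\le a$.*

Remark 6.2 of [Z1] asks whether the measures of finite classical energy on a separated condenser form a complete space when their masses are not bounded.

**Theorem D (completeness).**

1. *In (R) or (D), for every condenser and every $a\in\ell^1_+$, the space $\{R\mu:\mu\in\mathcal M,\ q(\mu)\le a,\ \|\mu\|<\infty\}$ is complete.*
2. *In (R) with $\alpha\le2$, let $A,B$ be disjoint closed sets. Let $\mathcal E^+(A)$ denote the positive Radon measures of finite energy on $A$. Then $\mathcal E^+(A)-\mathcal E^+(B)$ is complete if and only if there is $C$ such that, for all compact $K\subset A$,*
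$$\inf\{\|u\|^2:u\ge1\text{ q.e. on }K,\ u\le0\text{ q.e. on }B\}\le C\operatorname{cap}K.\tag{2}$$
*This fails for two parallel planes in $\mathbb R^3$ with the Newtonian kernel.*

So the answer to Zorii's question is no. The example also shows that the positive assertion about Riesz kernels in that remark cannot hold with the classical definition of energy.

We do not treat weights $g_i$, external fields or arbitrary perfect kernels. By Theorem B, Theorem A is false for general perfect kernels.

## 2. Tools

We use the following published facts. See [AH, L] for (R) and [FOT, Chapters 1–2] for (D).

**(F1)** $H$ is separable, and $\mathcal C$ is dense in $H$ and in $C_0(X)$. Capacity is countably subadditive and outer regular, and Borel sets are capacitable. A norm-convergent sequence has a subsequence converging q.e., and uniformly off open sets of arbitrarily small capacity. If a bounded sequence in $H$ converges a.e., its limit lies in $H$ and is its weak limit.

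**(F2)** Every nonpolar Borel set contains the compact support of a probability measure of finite energy. A positive measure $\nu$ of finite energy satisfies $\langle\nu,u\rangle=\int u\,d\nu$ for all $u\in H$.

**(F3)** In (D), normal contractions do not increase the norm, and $\|u\vee v\|^2\le\|u\|^2+\|v\|^2$. If $F:\mathbb R^k\to\mathbb R$ is Lipschitz and $F(0)=0$, then $F(u_1,\dots,u_k)\in H$, with norm at most $\operatorname{Lip}(F)\sum\|u_l\|$.

**(F4)** In (R) the following hold.

- Multiplication by $\chi\in C_c^\infty$ is bounded on $H$. Dilating $\chi$ does not change the operator norm.
- $H\cap L^\infty$ is an algebra, and $\|uv\|\le C(\|u\|_\infty\|v\|+\|v\|_\infty\|u\|)$ [BCD, Chapter 2].
- If $T$ is smooth on $[0,\infty)$, eventually constant, and $T(0)=0$, then $T(I_sf)\in H$ and $\|T(I_sf)\|\le C_T\|f\|_2$ for $0\le f\in L^2$.

The last statement is the Maz'ya–Adams–Dahlberg truncation theorem [AH, Theorem 3.3.3]. The Riesz version follows from the Bessel version by dilation, since the kernels of $(\tau^2-\Delta)^{-s/2}$ increase to that of $I_s$ as $\tau\downarrow0$.

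**(F5)** For $1<s<3/2$, one has $\|u^+\|_{H^s(\mathbb R)}\le C\|u\|_{H^s(\mathbb R)}$ (Bourdaud–Meyer [BM]; also Oswald).

Fix a smooth function $\Psi$ with $0\le\Psi\le1$, $\Psi=1$ on $[0,1]$ and $\Psi=0$ on $[2,\infty]$. After deleting one polar Borel set from all plates, we may assume that **oppositely signed plates are disjoint**. This preserves quasi-closedness and does not change $\mathcal M$.

**Lemma 1.** *A finite signed measure $\lambda$ of finite energy vanishes on polar sets, and $\langle\lambda,u\rangle=\int u\,d\lambda$ for every bounded $u\in H$.*

*Proof.* The first assertion goes back to Grun-Rehomme. Let $K$ be compact and polar, and let $G\supset K$ be open. There are $\varphi_k\in\mathcal C$ with $1_K\le\varphi_k\le1_G$ and $\varphi_k\to0$ weakly. To construct them, fix $\psi\in\mathcal C$, smooth in case (R), with $1_K\le\psi\le1_G$.

- In (D), take $v_k^+\wedge\psi$, where $v_k\in\mathcal C$, $v_k\ge1$ on $K$, and $v_k\to0$ in norm and a.e.
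- In (R), take $f_k\ge0$ with $\|f_k\|_2\to0$ and $I_sf_k\ge2$ near $K$. Mollify $(1-\Psi)(I_sf_k)$ and multiply by $\psi$.

Testing $\lambda$ with $\varphi_k$ gives $|\lambda(K)|\le|\lambda|(G\setminus K)$. Regularity of $\lambda$ proves the first assertion.

A bounded $u\in H$ is the weak and q.e. limit of a uniformly bounded sequence in $\mathcal C$. In (D), truncate an approximating sequence. In (R), cut off and mollify. Dominated convergence proves the second assertion. ∎

The next lemma localizes a function without changing its sign, simultaneously at infinity and where plates touch. It adapts Hedberg's multiplier device, as used by Brezis and Browder.

**Lemma 2.** *Let $\mathcal D\subset H$ be countable. There are increasing Borel sets $E_m$ and Borel functions $\eta_m$, with $1_{E_m}\le\eta_m\le1_{E_{m+1}}$, such that:*

1. *$X\setminus\bigcup E_m$ is polar;*
2. *each $A_i\cap E_m$ lies in a compact subset of $A_i$;*
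3. *for $u\in\mathcal D$, each $\eta_mu$ is a bounded function in $H$, and $\eta_mu\to u$ weakly.*

*Proof.* Choose open sets $G_k$ with $\operatorname{cap}G_k<4^{-k}$ such that every $A_i\setminus G_k$ is closed. Write $\mathcal D=\{u_l\}$.

*Case (R).* We first show that, if $u=I_sh$, $W=I_sf$ and $|h|\le f\in L^2$, then
$$u\Psi(W/t)\in H,\qquad\|u\Psi(W/t)\|\le C\|f\|_2\qquad(t>0).\tag{3}$$
By homogeneity take $t=1$. Choose $T$ as in (F4) with $T(x)=x$ on $[0,4]$. Since $f+h\ge0$, the function $v=T(W+u)-T(W)$ satisfies $\|v\|\le C\|f\|_2$ and $\|v\|_\infty\le C$. It equals $u$ where $W\le2$. Therefore
$$u\Psi(W)=v-v\,(1-\Psi)(W),$$
and (F4) gives (3).

Now write $u_l=I_sh_l$. Choose $f_k\ge0$ with $I_sf_k\ge1$ on $G_k$ and $\|f_k\|_2\le2^{-k}$. Set
$$f=\sum_kkf_k+\sum_l\frac{2^{-l}|h_l|}{1+\|h_l\|_2},\qquad W=I_sf,$$
$$E_m=\{W\le2^m,\ |x|\le2^m\},\qquad\eta_m=\Psi(2^{-m}W)\,\Psi(2^{-m}|x|).$$
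Property 1 holds because $W<\infty$ q.e. Property 2 holds because $E_m$ is bounded and misses $G_k$ for $k>2^m$. Since $|u_l|\le C_lW$, each $\eta_mu_l$ is a bounded function. By (3) and (F4), the sequence $(\eta_mu_l)_m$ is bounded in $H$. It converges q.e. to $u_l$, which gives property 3.

*Case (D).* Enlarge $\mathcal D$ by countably many members of $\mathcal C$ without a common zero, and put
$$V=\sum_l\frac{2^{-l}|u_l|}{1+\|u_l\|}.$$
Then $V\in H$ and $V>0$. By (F1), we may choose the $G_k$ so that, in addition, $V$ is a uniform limit of members of $\mathcal C$ off $G_k$. Then $\{V\ge\delta\}\setminus G_k$ is compact for every $\delta>0$.

Take $v_k\ge1_{G_k}$ with $\|v_k\|\le2^{-k}$, and set
$$W=V+\sum_kkv_k,\qquad E_m=\{W\le2^m,\ V\ge2^{-m}\},$$
$$\eta_m=\Psi(2^{-m}W)\,(1-\Psi)(2^{m+1}V).$$
Properties 1 and 2 follow as before. As a function of $(u_l,V,W)$, the product $\eta_mu_l$ is Lipschitz on the convex cone $\{|u_l|\le C_lV,\ V\le W\}$, uniformly in $m$. Now (F3) and (F1) give property 3. ∎

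**Lemma 3.** *Let $(c,u)$ be a barrier, let $\mu\in\mathcal M$ have finite energy, and let $\eta_m$ be as in Lemma 2 with $u\in\mathcal D$. Then*
$$c\cdot q(\mu)\le\langle R\mu,u\rangle,\qquad\sum_ic_i\int(1-\eta_m)\,d\mu^i\le\langle R\mu,(1-\eta_m)u\rangle.\tag{4}$$

*Proof.* For $l>m$ we have $\eta_l-\eta_m\ge0$, and $(\eta_l-\eta_m)u$ is bounded. Lemma 1 gives
$$\sum_ic_i\int(\eta_l-\eta_m)\,d\mu^i\le\langle R\mu,(\eta_l-\eta_m)u\rangle .$$
Let $l\to\infty$ to obtain the second inequality. For the first, replace $\eta_m$ by $0$. ∎

## 3. Compactness and duality

This section holds in (D), and in (R) for every $\alpha$.

The argument of [Z1] bounds the energies of the positive and negative parts separately. Without separation no such bound exists. We instead split off the escaping mass, in the spirit of Lions' concentration-compactness, and test it against barriers.

**Proposition 4.** *Let $\mu_k\in\mathcal M$ satisfy $q(\mu_k)\le a\in\ell^1_+$ and $R\mu_k\to T$ in $H^*$. Then $T=R\gamma$ for some $\gamma\in\mathcal M$ with $q(\gamma)\le a$. If $q(\mu_k)=a$ for all $k$, then $\gamma$ can be chosen with $a-q(\gamma)\in Z$.*

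*Proof.* Bounded subsets of $\ell^\infty(I)$ are separable and metrizable in the weak\* topology. So we can choose countably many barriers whose vectors $c$ are weak\* dense among all barrier vectors. Let $\mathcal D$ contain their functions $u$, together with a countable subset of $\mathcal C$ dense for the norm $\|\cdot\|+\|\cdot\|_\infty$. Apply Lemma 2.

By property 2 of that lemma, we may pass to a diagonal subsequence along which $\mu_k^i|_{E_m}$ converges weakly, for all $i$ and $m$, to a measure $\gamma^i_m$ on a compact subset of $A_i$. As $m$ grows, $\gamma_m^i$ increases to a measure $\gamma^i$ carried by $A_i$. Put
$$b_{i,m}=\gamma^i_m(X)=\lim_k\mu_k^i(E_m),\qquad b_i=\gamma^i(X)\le a_i,\qquad\delta_m=\sum_i(b_i-b_{i,m}).$$
Since $a$ is summable, dominated convergence gives $\delta_m\to0$ and
$$\lim_k\sum_i\mu_k^i(E_{m+1}\setminus E_m)\le\delta_m.\tag{5}$$

For $\varphi\in\mathcal D\cap\mathcal C$, Lemma 1 gives $\langle T,\eta_m\varphi\rangle=\lim_k\int\eta_m\varphi\,dR\mu_k$. Hence, by (5),
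$$\Big|\langle T,\eta_m\varphi\rangle-\int\varphi\,dR\gamma\Big|\le2\delta_m\|\varphi\|_\infty .$$
Letting $m\to\infty$ and using density, we obtain $T=R\gamma$. Oppositely signed plates are disjoint, so $\gamma^i\le|R\gamma|$. By Lemma 1, $\gamma^i$ vanishes on polar sets. Thus $\gamma\in\mathcal M$.

Now suppose $q(\mu_k)=a$, and let $(c,u)$ be one of the chosen barriers. Apply the second inequality of (4) to $\mu_k$, let $k\to\infty$, and use (5):
$$\sum_ic_i(a_i-b_{i,m})-\|c\|_\infty\delta_m\le\langle T,(1-\eta_m)u\rangle .$$
The right side tends to $0$ as $m\to\infty$, so $c\cdot(a-b)\le0$. By weak\* density this holds for every barrier. ∎

This proves **Theorem D(1)**.

For admissible $a$, convexity and the parallelogram identity show that all minimizing sequences converge in $H^*$ to one element $T_a$, with $\|T_a\|=w(a)$. In particular, $R\mu$ is the same for all minimizers $\mu$.

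Total variation is lower semicontinuous under convergence in $H^*$, because $\mathcal C$ is dense in $C_0(X)$. A minimizer for $a$ has total variation $|a|$. Consequently:
$$\text{if }R\nu_k\to T_a\text{ and }\sup_k|q(\nu_k)|<|a|,\text{ then }a\text{ is unsolvable.}\tag{6}$$

**Proposition 5.** *Let $I$ be finite and all $a_i>0$. The value $w(a)$ is unchanged if each $\mu^i$ is required to have finite energy and compact support in $A_i$. The potential $U$ of $T_a$ belongs to a barrier $(c,U)$ with $c\cdot a=w(a)^2$.*

*Proof.* Let $P_i$ be the set of probability measures of finite energy with compact support in $A_i$. Let $T$ be the element of least norm in the closure of the convex set $\{\sum\varepsilon_ia_i\nu_i:\nu_i\in P_i\}$. Let $U$ be its potential, and put
$$c_i=\inf_{\nu\in P_i}\int\varepsilon_iU\,d\nu<\infty .$$
The projection theorem gives $c\cdot a=\|T\|^2$, so every $c_i$ is finite. By (F2), $\varepsilon_iU\ge c_i$ q.e. on $A_i$.

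By (4), every $\mu\in\mathcal M$ of finite energy and charge $a$ satisfies $\|T\|^2\le\|\mu\|\,\|T\|$. Hence $w(a)\ge\|T\|$. The reverse inequality is clear, and therefore $T=T_a$. ∎

**Proof of Theorem C.** Take $(c,U)$ from Proposition 5. If $z\in Z$, $z\le a$, and $\nu$ has charge $a-z$ and finite energy, then
$$\langle R\nu,U\rangle\ge c\cdot(a-z)\ge w(a)^2 .$$
It follows that
$$\|R\nu-T_a\|^2\le\|\nu\|^2-w(a)^2.\tag{7}$$
In particular, $w(a-z)\ge w(a)$.

If equality holds for some $z\ne0$, then by (7) a minimizing sequence for $a-z$ converges to $T_a$. So $a$ is unsolvable by (6).

Conversely, let $a$ be unsolvable, and apply Proposition 4 to a minimizing sequence. Then $z=a-q(\gamma)\in Z$ is nonzero, and $w(a-z)\le\|\gamma\|=w(a)$. ∎

## 4. Reduction to one and two plates

Let $\Lambda$ be the cone of all sums $\sum t_ee$ over leaks, with $t_e\ge0$ summable. We first show that
$$w(z)=0\quad\text{and}\quad w(b+z)\le w(b)\qquad(z\in\Lambda,\ b\in\ell^1_+).\tag{8}$$

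Apply Proposition 5 to the one or two plates of a leak $e$. If $w(e)>0$, then $\pm U/(c\cdot e)$ is a test function for the capacity that was assumed infinite. So $w(e)=0$. The function $w$ is positively homogeneous. It is also countably subadditive, as one sees by adding measures. This gives (8).

The main step is to prove that $Z\subset\Lambda$.

**Lemma 6.** *In (D), and in (R) for every $\alpha$, the following hold.*

1. *If $\operatorname{cap}A<\infty$, there is $\theta_A\in H$ with $0\le\theta_A\le1$ and $\theta_A=1$ q.e. on $A$.*
2. *Let $p,p'\in\mathbb R$. Suppose that $\operatorname{cap}A<\infty$ if $p>0$, that $\operatorname{cap}B<\infty$ if $p'<0$, and that $\operatorname{cap}(A,B)<\infty$ if $p>p'$. Then some $u\in H$ satisfies $u\ge p$ q.e. on $A$ and $u\le p'$ q.e. on $B$.*

*Proof.* For part 1, truncate a test function in (D). In (R), use $(1-\Psi)(I_sf)$ with $f\ge0$ and $I_sf\ge2$ q.e. on $A$.

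For part 2, we first show that if $\operatorname{cap}A$ and $\operatorname{cap}(A,B)$ are finite, then some $v_{AB}\in H$ is $\ge1$ q.e. on $A$ and $\le0$ q.e. on $B$. Take $g\in H$ with $g\ge r+1$ q.e. on $A$ and $g\le r$ q.e. on $B$.

- If $r\le0$, use $g-r\theta_A$.
- If $r>0$ in (D), use $(g-r)^+$.
- If $r>0$ in (R), write $g=I_sh$ and $W=2I_s|h|$. Then $W\ge2$ q.e. on $A$. Use $(g-r)(1-\Psi)(W)$, which lies in $H$ by (3) and (F4).

If $p\le0\le p'$, take $u=0$. Otherwise, by the symmetry $(A,B,p,p',u)\mapsto(B,A,-p',-p,-u)$, we may assume $p>0$. Take
$$u=\begin{cases}p\,\theta_A,&p'\ge p,\\ p\,v_{AB},&0\le p'<p,\\ p\,v_{AB}+p'v_{BA},&p'<0.\end{cases}$$
In each case $u$ has the required bounds. ∎

**Lemma 7.** *In (D), and in (R) with $\alpha<3$, we have $(u-p)^+\in H$ for all $u\in H$ and $p\ge0$. Hence $H$ is closed under finite maxima, finite minima and truncation at $\pm p$.*

*Proof.* By (F3), only (R) with $1<s<3/2$ needs proof. Let $[\,\cdot\,]$ be the homogeneous $H^s$ seminorm on the line. Dilation in (F5) gives $[u^+]\le C[u]$.

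Let $u\in C_c^\infty(\mathbb R)$ and $\chi_L(x)=\Psi(|x|/L)$. For large $L$ we have $(u-p)^+=(u-p\chi_L)^+$. Also $[\chi_L]=L^{1/2-s}[\chi_1]\to0$. Hence $[(u-p)^+]\le C[u]$.

Since $|\xi|^{2s}\asymp\sum_k|\xi_k|^{2s}$, applying this on lines parallel to the axes gives $\|(u-p)^+\|\le C\|u\|$ for $u\in C_c^\infty(\mathbb R^n)$. Density and (F1) finish the proof. ∎

**Proposition 8.** *Under the hypotheses of Theorem A, $Z\subset\Lambda$.*

*Proof.* The cone $\Lambda$ is closed in $\ell^1$. Indeed, suppose $z^k=\sum t^k_ee$ converges. Only finitely many leaks are supported in a given finite set $J\subset I$. The coefficients of the other leaks sum to at most $\sum_{i\notin J}z_i^k$, which is uniformly small for large $J$. So the bounded sequence $(t^k)$ is relatively compact in $\ell^1$, and a limit point represents $\lim z^k$.

Suppose $z\in Z\setminus\Lambda$. By Hahn–Banach there is $c\in\ell^\infty$ with
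$$c\cdot z>0,\qquad c\cdot e\le0\ \text{ for every leak }e .$$
Fix a finite set $J\subset I$. We construct $u\in H$ with $\varepsilon_iu\ge c_i$ q.e. on $A_i$ for all $i\in J$.

If all plates in $J$ have the same sign $\varepsilon$, take $u=\varepsilon\sum_{i\in J,\,c_i>0}c_i\theta_{A_i}$. These plates have finite capacity because $c_i>0$.

Otherwise, let $i\in J$ be positive and $j\in J$ negative. The inequalities $c\cdot e\le0$ give the hypotheses of Lemma 6 for $A_i,A_j$, with $p=c_i$ and $p'=-c_j$. So there is $u_{ij}\in H$ with $u_{ij}\ge c_i$ q.e. on $A_i$ and $u_{ij}\le-c_j$ q.e. on $A_j$.

If $|I|\le2$, taking $J=I$ already gives a barrier $(c,u)$, which contradicts $z\in Z$. In the remaining cases Lemma 7 applies. As in the lattice proof of the Stone–Weierstrass theorem, put
$$u=\max_{i\in J,\ \varepsilon_i=1}\ \ \min_{j\in J,\ \varepsilon_j=-1}u_{ij}.$$
On a positive plate $A_i$, the $i$-th minimum is at least $c_i$. On a negative plate $A_j$, every minimum is at most $-c_j$. So $u$ is as required.

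Finally, truncate $u$ at $\pm M$, where $M=\|c\|_\infty$. This gives a barrier whose vector equals $c$ on $J$ and $-M$ off $J$. Since $z\in Z$,
$$\sum_{i\in J}c_iz_i\le M\sum_{i\notin J}z_i .$$
Letting $J\uparrow I$ gives $c\cdot z\le0$, a contradiction. ∎

## 5. Proof of Theorem A

**Part 2.** Apply Proposition 4 to a minimizing sequence, and put $b=q(\gamma)$. Then $R\gamma=T_a$, and $a-b\in\Lambda$ by Proposition 8. By (8),
$$w(a)\le w(b)\le\|\gamma\|=w(a).$$
So $\gamma$ is a minimizer for $b$.

**Part 3.** If $a$ is unsolvable, then $t_e>0$ for some leak $e$ in part 2. By (8),
$$w(a)\le w(a-t_ee)\le w(b)=w(a).$$
Conversely, suppose $w(a-te)=w(a)$. Let $\nu_k$ be minimizing for $a-te$, and let $\sigma_k$ have charge $te$ with $\|\sigma_k\|\to0$. Then $\nu_k+\sigma_k$ is minimizing for $a$. Hence $R\nu_k\to T_a$, and (6) applies.

**Part 1.** If there are no leaks, part 2 gives $a=b$. If $e$ is a leak, then $e$ is itself admissible and unsolvable, by (8) and part 3.

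**Part 4.** Admissibility follows from (8). Suppose $\mu$ is a minimizer for $a+te$. Let $\lambda=R\mu$, with potential $U$.

*Step 1: a Kato-type inequality.* We claim that
$$\lambda^-(\{U\ge p\})\le\lambda^+(\{U>p\})\qquad(p\ge0).\tag{9}$$
Let $\varphi\in\mathcal C$, $0\le\varphi\le1$, and $\delta>0$. Put $g=U/\delta+\varphi$ and $\psi=(g-p/\delta)^+\wedge1$. The function $2\psi-g$ is a normal contraction of $g$, so $(g,\psi)_H\ge\|\psi\|^2$. Therefore
$$\int\psi\,d\lambda=\delta\,(g-\varphi,\psi)_H\ge-\delta\|\varphi\|^2/4 .$$
Letting $\delta\to0$ gives
$$\lambda(\{U>p\})+\int_{\{U=p\}}\varphi\,d\lambda\ge0 .$$
Now let $\varphi$ tend in $L^1(|\lambda|)$ to the indicator of the union of the negative plates. This proves (9).

*Step 2: minorants of finite energy.* Every nonzero finite measure $\nu\ge0$ that vanishes on polar sets dominates a nonzero positive measure of finite energy. We recall the argument of Feyel and de La Pradelle. The functional $u\mapsto\int u^+d\nu$ on $H$ is sublinear and nonzero, and it is lower semicontinuous by Fatou's lemma. It therefore dominates a nonzero continuous linear functional. By Hahn–Banach in $L^1(\nu)$, that functional is given on $\mathcal C$ by a measure $f\nu$ with $0\le f\le1$.

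*Step 3: variation.* Let $e=e_i+e_j$, with $i$ positive and $j$ negative. Take positive measures $\sigma\le\mu^i$ and $\tau\le\mu^j$ of finite energy and equal mass. By (8), removing $r\sigma$ and $r\tau$, for $0<r<1$, cannot lower the energy. Letting $r\to0$ gives $\int U\,d\sigma\le\int U\,d\tau$.

Apply Step 2 to restrictions of $\mu^i$ and $\mu^j$. It follows that there is a real $p$ with $U\le p$ $\mu^i$-a.e. and $U\ge p$ $\mu^j$-a.e. After reversing all signs and exchanging $i$ and $j$ if necessary, we may assume $p\ge0$. Then (9) gives
$$t\le\mu^j(X)\le\lambda^+(\{U>p\})\le\sum_{k\ne i,j}a_k\le|a|,$$
a contradiction.

If $e=e_j$, we may assume that $j$ is negative. Removing only $r\tau$ shows that $U\ge0$ $\mu^j$-a.e. Then (9) with $p=0$ gives $t\le\lambda^+(X)\le|a|$, again a contradiction.

**Part 5.** Suppose $a$ is unsolvable. Take $\gamma$ from part 2 and put $\lambda=R\gamma$. Only negative charge has been lost, so $\lambda^+(X)>\lambda^-(X)$. Let $A_j$ be a plate that has lost charge. We show that it is thin at infinity.

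Let $K\subset A_j\cap\{2^k\le|x|<2^{k+1}\}$ be compact, and let $\nu$ be its capacitary measure. Then $\nu(X)=\operatorname{cap}K$, and $v=\kappa*\nu\le2^{n-\alpha}$ everywhere [L, Chapters I–II].

For small $r>0$, adding $r\nu$ to $\gamma^j$ leaves a charge deficit in $\Lambda$. By (8), $\|\lambda-r\nu\|\ge w(a)=\|\lambda\|$. Letting $r\to0$ and using Lemma 1, we get
$$\int v\,d\lambda^+\le\int v\,d\lambda^- .$$

Fix $0<\delta<1$. On $\{|y|<\delta2^k\}$ we have
$$(1+\delta)^{\alpha-n}v(0)\le v(y)\le(1-\delta)^{\alpha-n}v(0).$$
On $\{|y|>2^{k+2}\}$ we have $v\le v(0)$. With $S_k=\{\delta2^k\le|y|\le2^{k+2}\}$, it follows that
$$v(0)\Big[(1+\delta)^{\alpha-n}\lambda^+(\{|y|<\delta2^k\})-(1-\delta)^{\alpha-n}\lambda^-(X)\Big]\le2^{n-\alpha}\lambda^-(S_k).$$
For $\delta$ small, the bracket exceeds a positive constant for all large $k$. Also $v(0)\ge c\,2^{-k(n-\alpha)}\operatorname{cap}K$ with a constant $c>0$.

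Take the supremum over $K$ and sum over $k$. The sets $S_k$ have bounded overlap, so $A_j$ is thin at infinity. This contradicts the hypothesis. ∎

## 6. Proof of Theorem B

For $\alpha\ge3$, a triple layer can have much smaller energy than any double layer it contains. We build the plates from such triple layers.

Write $x=(x',x_n)$ and $D_h=\{|x'|\le1,\ x_n=h\}$. Let $\rho$ be a smooth probability density supported in the unit ball of $\mathbb R^{n-1}$, and let $\rho_h$ be the measure $\rho\,dx'$ on $D_h$. It has finite energy because $\alpha>1$.

**Energy of a triple layer.** For $0<\delta<1/2$ put $\sigma_\delta=\rho_\delta-2\rho_0+\rho_{-\delta}$. Its Fourier transform is $2\hat\rho(\xi')(\cos\delta\xi_n-1)$. Splitting the energy integral at $|\xi_n|=1$ gives
$$\|\sigma_\delta\|^2\le C\delta^4+C\int_1^\infty\min(1,\delta^4\tau^4)\,\tau^{-\alpha}d\tau=\begin{cases}O(\delta^2),&\alpha=3,\\ o(\delta^2),&\alpha>3.\end{cases}$$
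The second case follows by dominated convergence, since $\delta^{-2}\min(1,\delta^4\tau^4)\le\tau^2$.

**A function separating the layers.** Fix $\chi\in C_c^\infty(B(0,3))$ with $\chi=1$ on $B(0,2)$. Put $u_\delta(x)=\chi(x)g(x_n)/g(\delta)$, where
$$g(y)=y\quad(\alpha>3),\qquad g(y)=\int_1^{1/\delta}\frac{\sin\tau y}{\tau^2}\,d\tau\quad(\alpha=3).$$
Then $u_\delta$ equals $1,0,-1$ on $D_\delta,D_0,D_{-\delta}$ respectively.

For $\alpha>3$ we have $\|u_\delta\|^2=C\delta^{-2}$. For $\alpha=3$ we have $g(\delta)\ge(\sin1)\,\delta\log(1/\delta)$. In that case Plancherel and (F4) give
$$\|\chi g\|^2\le C\|g\|^2_{H^{3/2}(\mathbb R)}\le C\log(1/\delta),$$
so $\|u_\delta\|^2\le C/(\delta^2\log(1/\delta))$. In both cases,
$$\|u_\delta\|\,\|\sigma_\delta\|\to0\quad(\delta\to0),\qquad\|u_\delta\|^2\ge\operatorname{cap}D_0>0.\tag{10}$$

**Assembly.** Dilation by $r$ multiplies the norm of a function by $r^{(n-\alpha)/2}$. It divides the norm of a measure, with masses preserved, by the same factor.

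Choose $\delta_k$ so that the product in (10) is at most $4^{-k}$. Choose $r_k$ so that the dilate of $u_{\delta_k}$ has norm $2^{-k}$. The dilate of $\sigma_{\delta_k}$ then has norm at most $2^{-k}$. By (10), $r_k^{(n-\alpha)/2}\le C2^{-k}$.

Translate these configurations into disjoint balls $B(x_k,3r_k)$ with $x_k\to\infty$. Denote the transformed objects by $u_k,\chi_k,\sigma_k$. Let $A_1,A_2,A_3$ be the unions of the top, middle and bottom discs, with signs $+,-,+$. These sets are closed and disjoint.

The series $\sum\chi_k$ converges in $H$ and equals $1$ on all plates. The series $\sum u_k$ converges in $H$ and equals $1,0,-1$ on $A_1,A_2,A_3$. Thus all capacities and mutual capacities are finite, and there are no leaks.

The measures $\sigma_k$ show that $w(1,2,1)=0$. A minimizer would satisfy both $R\mu=0$ and $|R\mu|(X)=4$, which is impossible. ∎

By Theorem A, every proper subcondenser of this example is solvable for every charge.

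## 7. Proof of Theorem D(2)

We show that completeness and (2) are each equivalent to the existence of a constant $M$ with
$$\|\mu\|\le M\|\mu-\nu\|\qquad\big(\mu\in\mathcal E^+(A),\ \nu\in\mathcal E^+(B)\big).\tag{11}$$

**(11) implies completeness.** If $\mu_k-\nu_k$ is Cauchy, then $\mu_k$ and $\nu_k$ are bounded in $H^*$. The convex cones $\mathcal E^+(A)$ and $\mathcal E^+(B)$ are complete by the Cartan–Deny theorem [L], so they are weakly closed. Weak limit points of $\mu_k$ and $\nu_k$ along a common subsequence represent the limit.

**Completeness implies (11).** If (11) fails, choose pairs with $\|\mu_k\|\ge k$ and $\|\mu_k-\nu_k\|\le2^{-k}$. By completeness, $\sum(\mu_k-\nu_k)$ converges to some $\mu-\nu$ in the space. Testing with nonnegative functions in $C_c^\infty(\mathbb R^n\setminus B)$ gives $\mu\ge\mu_k$. The kernel is positive, so $\|\mu\|\ge k$ for all $k$, a contradiction.

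**(11) implies (2).** We may assume $K$ is nonpolar. Let $T$ have least norm in the closure of
$$\{\mu-\nu:\ \mu\in\mathcal E^+(K),\ \mu(K)=1,\ \nu\in\mathcal E^+(B)\}.$$
By (11), $\|T\|^2\ge1/(M^2\operatorname{cap}K)$. The potential $U$ of $T$ satisfies $\int U\,d(\mu-\nu)\ge\|T\|^2$ for all these pairs.

Taking $\nu=0$ and using (F2) gives $U\ge\|T\|^2$ q.e. on $K$. Taking large multiples of $\nu$ gives $U\le0$ q.e. on $B$. The function $U/\|T\|^2$ proves (2) with $C=M^2$.

**(2) implies (11).** Let $v=\kappa*\mu$. Take finitely many compact sets $K_j\subset A\cap\{2^j<v\le2^{j+1}\}$, $j\in\mathbb Z$. Let $u_j$ attain the infimum in (2) for $K_j$, and put $u=\max_j2^{j+1}u_j^+$.

Then $u\ge0$, $u=0$ q.e. on $B$, and $u\ge v$ q.e. on $\bigcup K_j$. By (F3), (2) and the strong capacitary inequality $\sum_j4^j\operatorname{cap}\{v>2^j\}\le C\|v\|^2$ [AH, §7.1], we have $\|u\|\le M\|\mu\|$ for a fixed $M$. Therefore
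$$\int_{\bigcup K_j}v\,d\mu\le\int u\,d(\mu-\nu)\le M\|\mu\|\,\|\mu-\nu\|.$$
The supremum of the left side over all choices of the $K_j$ is $\|\mu\|^2$. This proves (11).

**Parallel planes.** Let $n=3$, $\alpha=2$, $A=\{x_3=1\}$ and $B=\{x_3=0\}$. This condenser satisfies the standing assumptions of [Z1]. A disc $K\subset A$ of radius $L$ has capacity $O(L)$. Integrating $|\partial_3u|^2$ along the vertical segments from $K$ to $B$ shows that the left side of (2) is at least $\pi L^2$. So (2) fails. ∎
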